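\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{e^{2s\varphi}}
\allowdisplaybreaks

\title[Generic finiteness for mean field games]
{Generic finiteness, oddness and stability of equilibria for mean field games without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second-order mean field games on the torus over an arbitrary finite time interval. The Hamiltonian may depend on the density both locally and nonlocally. No monotonicity, convexity or potential structure is assumed, and the costs are never perturbed. We first prove that for almost every initial density all equilibria are stable, with an integral bound for the sum of their stability constants. Next, under standard growth conditions, we prove that the number of equilibria is finite and odd on an open dense set of initial distributions. For smooth nonlocal couplings it follows that, on such a set, every equilibrium comes from a local classical solution of the master equation, and the equilibria correspond bijectively to the exact Nash equilibria of the large $N$-player game in distributed strategies.
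\end{abstract}

\maketitle

\section{Introduction}

Mean field games describe Nash equilibria in large populations of small players. For the general theory, see Lasry and Lions \cite{LL} and Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}.

Let $\Omega=\R^d/\mathbb{Z}^d$, $T>0$ and $Q:=\Omega\times(0,T)$. By $\PP$ we denote the compact space of probability measures on $\Omega$ with the Wasserstein distance $W_1$. By $\DD$ we denote the set of strictly positive continuous probability densities with the uniform distance. We consider
$$
\left\{\begin{array}{l}
-\partial_tu-\Delta u+H(x,t,\nabla u,m(x,t),m(t))=0,\\
\partial_tm-\Delta m-\dv\big(m\nabla_pH(x,t,\nabla u,m(x,t),m(t))\big)=0\quad\mbox{in }Q,\\
m(0)=m_0,\qquad u(x,T)=G(x,m(T)).
\end{array}\right. \eqno{(1.1)}
$$
Thus $H=H(x,t,p,r,m)$ depends on the local density $r>0$ and on the whole distribution $m\in\PP$.

The solution is known to be unique under monotonicity or smallness conditions. In general there can be several solutions (Bardi and Fischer \cite{BF}), or a continuum of them. For exchange economies and finite games, the classical substitute for uniqueness is that equilibria are generically nondegenerate, and their number is finite and odd. This is due to Debreu \cite{De}, Dierker \cite{Di}, Wilson \cite{Wi} and Harsanyi \cite{Ha}. For a \emph{fixed} game $(H,G,T)$, the corresponding questions are the following.

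\smallskip\noindent
{\bf (i) Generic stability:} for a typical $m_0$, is the linearization of (1.1) uniquely solvable at every equilibrium?

\noindent
{\bf (ii) Generic finiteness:} for a typical $m_0$, is the number of equilibria finite and odd?
\smallskip

The closest results concern minimizers in potential games. Briani and Cardaliaguet \cite{BC} introduced the notion of stability in (i), and proved that a minimizer becomes stable when it is restarted at a later time. Cardaliaguet and Souganidis \cite{CS}, working in $\R^d$, showed that the minimizer is unique and stable for an open dense set of initial times and distributions. See also \cite{CJMS}, and Cecchin and Delarue \cite{CD} for almost everywhere statements. These arguments rely on minimality. They do not cover the other equilibria, which can exist even on that open set \cite{Sel}, and they do not apply to games without a potential. Bressan and Nguyen \cite{BN} obtained generic structural stability for first-order games, where the costs are among the data being varied. Berry, Ley and Silva \cite{BLS} treated stable solutions of a stationary system as regular zeros of a map between Banach spaces, and studied their perturbation and approximation.

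We know of no earlier answer to (i) or (ii) for (1.1), even for potential games. In this article we answer both questions affirmatively.

A function $U$ on $\PP$ has the flat derivative $\delta_mU(m,y)$ if
$$
U(m')-U(m)=\int_0^1\int_\Omega\delta_mU(m+\sigma(m'-m),y)\,(m'-m)(dy)\,d\sigma .
$$
We normalize it by $\delta_mU(m,0)=0$. Our standing assumption is

\smallskip\noindent
{\bf (A)} {\it $H$ and $\nabla_pH$ are continuous and have jointly continuous first derivatives with respect to $p$, $r$ and $m$. The functions $G$ and $\nabla_xG$ are continuous and have jointly continuous flat derivatives.}
\smallskip

Let $(\MM,Z):=(\DD,C(\Omega))$. When $H$ does not depend on $r$, we also allow $(\MM,Z):=(\PP,L^1(\Omega))$. An \emph{equilibrium} is a distributional solution
$(u,m)\in C([0,T];C^1(\Omega))\times C([0,T];\MM)$ of (1.1). Along an equilibrium we set $\beta:=\nabla_pH$, $\Gamma:=\nabla_p^2H$ and
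\begin{align*}
&R(t)\mu:=(\partial_rH)\mu+\int_\Omega\delta_mH(\cdot,y)\mu(y)dy,\\
&S(t)\mu:=(\partial_r\nabla_pH)\mu+\int_\Omega\delta_m\nabla_pH(\cdot,y)\mu(y)dy,\\
&G'\mu:=\int_\Omega\delta_mG(\cdot,m(T),y)\mu(y)dy .
\end{align*}
The linearized system with sources $h\in C(\oQ)$, $w\in C(\oQ)^d$ and $g\in C^1(\Omega)$ is
$$
\left\{\begin{array}{l}
-\partial_tv-\Delta v+\beta\cdot\nabla v+R\mu=h,\\
\partial_t\mu-\Delta\mu-\dv\big(\beta\mu+m(\Gamma\nabla v+S\mu)\big)=\dv(mw),\\
\mu(0)=0,\qquad v(T)=G'\mu(T)+g,
\end{array}\right. \eqno{(1.2)}
$$
where $(v,\mu)\in C([0,T];C^1(\Omega))\times C([0,T];Z)$.

As in \cite{BC}, the equilibrium is \emph{stable} if $h=0$, $w=0$, $g=0$ imply $(v,\mu)=0$. We call $m_0$ \emph{regular} if all equilibria starting from $m_0$ are stable. For $m_0\in\DD$, the \emph{stability constant} $\kappa(u,m)$ is the least $\kappa\ge1$ such that all solutions of (1.2) satisfy
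$$
\|v\|_{C([0,T];C^1(\Omega))}+\|\mu\|_\infty\le\kappa\big(\|h\|_\infty+\|w\|_\infty+\|g\|_{C^1(\Omega)}\big).
$$
If there is no such number, as for an unstable equilibrium, we set $\kappa(u,m)=\infty$.

Let $\mathcal{E}_L(m_0)$ be the set of equilibria from $m_0$ with $\|\nabla u\|_\infty+\|\beta\|_\infty\le L$. Let $V_n$ be the space of real trigonometric polynomials of degree at most $n$ with zero mean, and let $\Pi_n$ be the orthogonal projection onto $V_n$. A Borel probability law on $\DD$ is called \emph{admissible} if, for every $n$, the conditional law of $\Pi_nm_0$ given $m_0-\Pi_nm_0$ is almost surely absolutely continuous on $V_n$. An example is the law of
$$
m_0=m_*+\sum_{j\ge1}\varepsilon_j\omega_je_j,\qquad m_*\in\DD,\quad\varepsilon_j>0,\quad\sum_j\varepsilon_j<\min m_*. \eqno{(1.3)}
$$
Here the $e_j$ are the nonconstant sines and cosines of the Fourier basis, and the $\omega_j$ are independent and uniform on $[-1,1]$.

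Our answer to (i) needs no growth condition.

\smallskip\noindent
{\bf Theorem 1 (stability for almost every initial density).}
{\it Assume (A). For every compact $\KK\subset\DD$ and every $L>0$ there is $n_0$ with the following property. For each $n\ge n_0$ there is $C>0$ such that
$$
\int_{\{\theta\in V_n;\ \nu+\theta\in\KK\}}\ \sum_{(u,m)\in\mathcal{E}_L(\nu+\theta)}\kappa(u,m)\,d\theta\le C\qquad\mbox{for all }\nu\in\DD, \eqno{(1.4)}
$$
the integral being an upper Lebesgue integral. The regular densities form a dense $G_\delta$ subset of $\DD$, which has probability one for every admissible law.}
\smallskip

For (ii) we add one of two growth conditions.

\smallskip\noindent
{\bf (B1)} {\it $\nabla_pH$ is bounded.}

\noindent
{\bf (B2)} {\it $|H|\le C_0(1+|p|^2)$, and $\nabla_pH$ is bounded on $\{|p|\le L\}$ for every $L$.}
\smallskip

Condition (B1) allows local couplings of any sign and growth. Condition (B2) includes quadratic Hamiltonians with nonlocal couplings, or with bounded local ones.

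\smallskip\noindent
{\bf Theorem 2 (generic finiteness and oddness).}
{\it Assume (A), and (B1) or (B2). Then the regular initial distributions form an open dense subset of $\MM$. On this subset the number of equilibria is finite, odd and locally constant. The equilibria form local branches which are continuous in $m_0$, and of class $C^1$ if $\MM=\DD$.}
\smallskip

Under the assumptions of Theorem 2, one value of $L$ serves for all equilibria over a compact set of initial data. Hence, for the random density (1.3), the number of equilibria and the sum of their stability constants have finite expectation. Examples show that the exceptional set can be nonempty, that every odd number occurs, and that $C^1$ dependence on $m$ cannot be weakened to H\"older continuity.

The tool behind both theorems comes from the work of Imanuvilov, Liu and Yamamoto \cite{ILY} on inverse problems. They obtain a Carleman estimate for the linearized system from two observations:
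\begin{itemize}
\item One weight can serve for the forward and the backward equation together.
\item The coupling has second order in one direction only. It can therefore be absorbed by a large parameter, once the two scalar estimates are taken at different levels.
\end{itemize}
No sign condition enters this argument. The \emph{adjoint} of (1.2) has the same triangular structure. We apply the argument to it, with a weight depending only on $t$, and deduce that variations of $m_0$ alone fill the cokernel of (1.2) at every equilibrium.

Uniqueness from a single time slice is not new in itself. It goes back to Lions and Malgrange \cite{LM}, and versions for mean field games are in \cite{BC}, \cite{CS}, \cite{KLL} and \cite{LY}. Our point is its use as a transversality condition. The passage from unique continuation to genericity follows Smale \cite{Sm} and Saut and Temam \cite{ST}. Averaging condition numbers over a solution manifold is an idea of Shub and Smale \cite{SS}.

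Section 2 contains the Carleman estimate (Theorem 3) and the proof of Theorem 1. Theorem 2 is proved in Section 3. Section 4 gives the applications to the master equation (Theorem 4) and to $N$-player games (Theorem 5). The examples are in Section 5.

\section{Carleman estimate for the adjoint system and the proof of Theorem 1}

Let $W:=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$ and $Q_\tau:=\Omega\times(0,\tau)$ for $0<\tau<T$. For parameters $s,\lambda\ge1$ we use the weight $\wt$, where
$$
\varphi(t):=e^{\lambda(T-t)}.
$$

\noindent
{\bf Lemma 1.}
{\it Let $\psi\in W$ satisfy $\partial_t\psi+\Delta\psi=f_0\in L^2(Q)$, $\psi(0)=0$ and $\psi(\tau)\in H^1(\Omega)$. Then}
$$
\int_{Q_\tau}(\lambda|\nabla\psi|^2+s\lambda^2\varphi\psi^2)\wt dxdt
\le3\int_{Q_\tau}f_0^2\wt dxdt+3e^{2s\varphi(\tau)}\|\nabla\psi(\tau)\|_{L^2}^2 .
$$

\noindent
{\bf Proof.}
Expand $e^{s\varphi}\psi$ in a real orthonormal basis of eigenfunctions of $-\Delta$. Let $y(t)$ be a coefficient and $\omega\ge0$ its eigenvalue. Put $\rho:=s\lambda\varphi$, so that $\rho\ge\lambda$ and $\rho'=-\lambda\rho$. The corresponding coefficient of $e^{s\varphi}f_0$ is $y'+(\rho-\omega)y$. Since $y(0)=0$, integration by parts in the cross term gives
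$$
\int_0^\tau|y'+(\rho-\omega)y|^2dt\ge\int_0^\tau\big((\rho-\omega)^2+\lambda\rho\big)y^2dt-\omega y(\tau)^2 .
$$
Moreover
$$
\lambda(\omega+\rho)\le2\lambda\rho+\lambda^2+(\rho-\omega)^2\le3\big((\rho-\omega)^2+\lambda\rho\big).
$$
Summation over the basis proves the lemma. $\blacksquare$

\smallskip
We estimate the forward equation one derivative lower, so that its source may be a divergence.

\smallskip\noindent
{\bf Lemma 2.}
{\it Let $\eta\in W$ satisfy $\partial_t\eta-\Delta\eta=\dv f_1$ with $f_1\in L^2(Q)^d$, and $\eta(0)=0$. Then}
$$
\int_{Q_\tau}s\lambda\varphi\eta^2\wt dxdt\le\frac14\int_{Q_\tau}|f_1|^2\wt dxdt .
$$

\noindent
{\bf Proof.}
The energy identity gives $\frac{d}{dt}\|\eta\|_{L^2}^2\le\frac12\|f_1\|_{L^2}^2$. Multiply by $\wt$ and integrate by parts. $\blacksquare$

\smallskip\noindent
{\bf Theorem 3 (Carleman estimate for the adjoint system).}
{\it Let $\psi,\eta\in W$ satisfy
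$$
\partial_t\psi+\Delta\psi=f_0,\qquad\partial_t\eta-\Delta\eta=\dv f_1,\qquad\psi(0)=\eta(0)=0,
$$
where, for almost every $t$,
$$
\|f_0(t)\|_{L^2}^2+\|f_1(t)\|_{L^2}^2\le C_1\big(\|\nabla\psi(t)\|_{L^2}^2+\|\eta(t)\|_{L^2}^2\big).
$$
Then, for $\lambda\ge\max\{1,6C_1\}$, $s\ge1$ and almost every $\tau$,
$$
\int_{Q_\tau}(\lambda|\nabla\psi|^2+s\lambda^2\varphi\psi^2+s\lambda\varphi\eta^2)\wt dxdt\le6e^{2s\varphi(\tau)}\|\nabla\psi(\tau)\|_{L^2}^2. \eqno{(2.1)}
$$
In particular $\psi=\eta=0$ in $Q$.}

\smallskip\noindent
{\bf Proof.}
Add Lemmas 1 and 2. The source terms are at most $3C_1\int_{Q_\tau}(|\nabla\psi|^2+\eta^2)\wt dxdt$, which is at most half of the left-hand side. This gives (2.1). Since $\varphi\ge\varphi(\tau)\ge1$ on $(0,\tau)$, we obtain
$s\int_{Q_\tau}(\psi^2+\eta^2)dxdt\le6\|\nabla\psi(\tau)\|_{L^2}^2$. Let $s\to\infty$, and then $\tau\to T$. $\blacksquare$

\medskip\noindent
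{\bf Proof of Theorem 1.}
We carry out the first two steps for both choices of $\MM$, since they are needed again later.

\smallskip\noindent
{\it First Step: a fixed point equation.}

Let $P_t=e^{t\Delta}$, with kernel $k_t$, and put
$$
(\II f)(t):=\int_0^t\dv P_{t-t'}f(t')dt',\qquad(\JJ f)(t):=\int_t^TP_{t'-t}f(t')dt'.
$$
We have $\|\nabla k_t\|_{L^1}\le Ct^{-1/2}$. Hence $\nabla k$ is a limit in $L^{3/2}(0,T;L^1(\Omega))$ of kernels in $C_c^\infty(Q)$. By the Arzel\`a--Ascoli theorem, $\II$ and $\nabla\JJ$ are therefore compact from $L^3(0,T;Z)$ to $C([0,T];Z)$.

Let $\beta\in C(\oQ)^d$. On $C([0,T];Z)$ or $L^q(Q)$ with the weight $e^{-\Lambda t}$, the operator $\II\beta:\mu\mapsto\II(\beta\mu)$ has norm at most $C\Lambda^{-1/2}\|\beta\|_\infty$. Thus $1-\II\beta$ is invertible on these spaces, with bounds controlled by $\|\beta\|_\infty$. By Duhamel's formula, the problem
$$
\partial_tm-\Delta m-\dv(\beta m)=0,\qquad m(0)=m_0
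$$
is equivalent to $m=Pm_0+\II(\beta m)$, where $(Pm_0)(t)=P_tm_0$. Its unique solution is
$$
M(\beta,m_0):=Pm_0+(1-\II\beta)^{-1}\II(\beta Pm_0). \eqno{(2.2)}
$$
The map $m_0\mapsto Pm_0$ is continuous from $\MM$ into both $C([0,T];\MM)$ and $L^3(0,T;Z)$. Hence the second term of (2.2) is continuous in $(\beta,m_0)$ with values in $C([0,T];Z)$. Approximation by smooth data shows that $M$ preserves mass and nonnegativity.

On a time interval whose length depends only on a bound for $\|\beta\|_\infty$, the solution with initial value $1$ stays between $1/2$ and $2$. Comparison and iteration give
$$
C^{-1}\min m_0\le M(\beta,m_0)\le C\max m_0\qquad\mbox{for }m_0\in\DD, \eqno{(2.3)}
$$
with $C$ controlled by $\|\beta\|_\infty$.

Let $X:=C(\oQ)^d\times C(\oQ)^d$, and write $H[p,m]:=H(x,t,p(x,t),m(x,t),m(t))$. For $\xi=(p,\beta)\in X$ we put $m:=M(\beta,m_0)$ and
$$
u:=P_{T-t}G(\cdot,m(T))-\JJ H[p,m],\qquad
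\Phi(\xi,m_0):=\big(\nabla u,\ \nabla_pH[\nabla u,m]\big). \eqno{(2.4)}
$$
The equilibria from $m_0$ correspond bijectively to the fixed points of $\Phi(\cdot,m_0)$.

\smallskip\noindent
{\bf Lemma 3.}
{\it The map $\Phi:X\times\MM\to X$ is continuous, and it sends the product of a bounded set and a compact set into a compact set. The derivative $\partial_\xi\Phi$ exists, is a compact operator, and is norm-continuous on $X\times\MM$. On $X\times\DD$, the map $\Phi$ is of class $C^1$.}

\smallskip\noindent
{\bf Proof.}
By (2.2), $M$ is linear in $m_0$ and smooth in $\beta$. Its derivative
$$
\dot\beta\mapsto(1-\II\beta)^{-1}\II(\dot\beta M(\beta,m_0))\in C([0,T];Z)
$$
is norm-continuous in $(\beta,m_0)$. For $\MM=\DD$, the map $M$ is jointly smooth with values in $C(\oQ)$.

Consider the maps $(p,m)\mapsto H[p,m]$ and $(p,m)\mapsto\nabla_pH[p,m]$ with the uniform norm on their values, and $m\mapsto G(\cdot,m(T))\in C^1(\Omega)$. By (A) and uniform continuity on compact sets, they are continuous on the convex set $C(\oQ)^d\times C([0,T];\MM)$. For the same reason they are differentiable there with respect to increments in $C(\oQ)^d\times C([0,T];Z)$, with norm-continuous derivatives. The chain rule gives the continuity and differentiability assertions.

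Let $\xi$ be bounded and let $m_0$ range over a compact set. By $m=Pm_0+\II(\beta m)$, the compactness of $\II$ and (2.3), $m$ stays in a compact subset of $C([0,T];\MM)$. Then $H[p,m]$ is bounded, so $\nabla u$ stays in a compact subset of $C(\oQ)^d$, and so does $\nabla_pH[\nabla u,m]$. Finally, the derivative of a compact map is a compact operator. $\blacksquare$

\smallskip\noindent
{\it Second Step: the linearization.}

Fix an equilibrium and put $K:=\partial_\xi\Phi(\xi,m_0)$. Given $\dot\xi=(\dot p,\dot\beta)\in X$ and a variation $\mu_0$ of $m_0$, solve successively
$$
\left\{\begin{array}{ll}
\partial_t\mu-\Delta\mu-\dv(\beta\mu)=\dv(m\dot\beta),&\mu(0)=\mu_0,\\
-\partial_tv-\Delta v=-\beta\cdot\dot p-R\mu,&v(T)=G'\mu(T).
\end{array}\right. \eqno{(2.5)}
$$
Here we take $\mu_0=0$ if $\MM=\PP$. Differentiation of (2.4) gives
$$
K\dot\xi+(\partial_{m_0}\Phi)\mu_0=(\nabla v,\ \Gamma\nabla v+S\mu). \eqno{(2.6)}
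$$
Put $v_0:=P_{T-t}g+\JJ h$. By (2.5) and (2.6), the substitution $\dot\xi=(\nabla v,\Gamma\nabla v+S\mu+w)$ is a bijection from the solutions $(v,\mu)$ of (1.2) onto the solutions of
$$
(1-K)\dot\xi=(\nabla v_0,\ \Gamma\nabla v_0+w). \eqno{(2.7)}
$$
Its inverse consists in solving (2.5) with $\mu_0=0$ and adding $v_0$ to $v$. By the Fredholm alternative, the equilibrium is stable if and only if $1-K$ is invertible. In particular, for $m_0\in\DD$ neither the equilibria nor their stability depend on the choice of $\MM$.

For $\KK$ and $L$ as in Theorem 1, the set
$$
\Sigma:=\{(\xi,m_0)\in X\times\KK;\ \|p\|_\infty+\|\beta\|_\infty\le L,\ \xi=\Phi(\xi,m_0)\}
$$
is compact by Lemma 3. From (2.7) we obtain, at the stable points of $\Sigma$ and with a uniform constant,
$$
\kappa(u,m)\le C\big(1+\|(1-K)^{-1}\|\big). \eqno{(2.8)}
$$

\smallskip\noindent
{\it Third Step: transversality.}

\smallskip\noindent
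{\bf Lemma 4.}
{\it At every equilibrium with $m_0\in\DD$ there is $n$ such that}
$$
(1-K)X+(\partial_{m_0}\Phi)V_n=X. \eqno{(2.9)}
$$

\noindent
{\bf Proof.}
The spaces on the left are closed, have finite codimension and increase with $n$, so they are eventually constant. It suffices to show that a functional $\ell\in X^*$ which annihilates all of them is zero.

We first show that $\ell$ is given by $L^2$ functions. We have $\nabla k\in L^\gamma(Q)$ for $1\le\gamma<\frac{d+2}{d+1}$. By Young's inequality, $\II$ and $\nabla\JJ$ are bounded from $L^q(Q)$ to $L^{q'}(Q)$ whenever
$$
2\le q\le q'\le\infty,\qquad\frac1q-\frac1{q'}<\frac1{d+2}.
$$
Take $\mu_0=0$ in (2.5). As $m$ is bounded, $\|\mu\|_{L^{q'}}\le C\|\dot\beta\|_{L^q}$, and the energy inequality gives $\|\mu(T)\|_{L^2}\le C\|\dot\beta\|_{L^2}$. The operators $R$ and $S$ are bounded on every $L^q(Q)$, and $G'$ is bounded from $L^1(\Omega)$ to $C^1(\Omega)$. Hence $\|K\dot\xi\|_{L^{q'}}\le C\|\dot\xi\|_{L^q}$, and by iteration $\|K^{d+2}\dot\xi\|_X\le C\|\dot\xi\|_{L^2}$. Since $\ell=\ell K=\ell K^{d+2}$, there are $a,b\in L^2(Q)^d$ such that
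$$
\ell(\dot p,\dot\beta)=\int_Q(a\cdot\dot p+b\cdot\dot\beta)dxdt .
$$
By (2.6), for all $\dot\xi\in X$ and $\mu_0\in\bigcup_nV_n$,
$$
\int_Q(a\cdot\dot p+b\cdot\dot\beta)dxdt=\int_Q\big((a+\Gamma b)\cdot\nabla v+b\cdot S\mu\big)dxdt. \eqno{(2.10)}
$$

Define $\eta\in W$, and then $\psi\in W$, by
$$
\left\{\begin{array}{ll}
\partial_t\eta-\Delta\eta=-\dv(a+\Gamma b),&\eta(0)=0,\\
-\partial_t\psi-\Delta\psi+\beta\cdot\nabla\psi=S^*b-R^*\eta,&\psi(T)=(G')^*\eta(T),
\end{array}\right.
$$
where the adjoints are taken in $L^2(\Omega)$. The functions $v$ and $\mu$ of (2.5) belong to $W$. Using them as test functions, we find
\begin{align*}
\int_Q(a+\Gamma b)\cdot\nabla v\,dxdt&=(\psi(T),\mu(T))_{L^2}-\int_Q\eta(\beta\cdot\dot p+R\mu)dxdt,\\
\int_Q(b\cdot S\mu-\eta R\mu)dxdt&=(\psi(0),\mu_0)_{L^2}-(\psi(T),\mu(T))_{L^2}-\int_Qm\nabla\psi\cdot\dot\beta\,dxdt .
\end{align*}
So the right-hand side of (2.10) equals
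$$
(\psi(0),\mu_0)_{L^2}-\int_Q(\eta\beta\cdot\dot p+m\nabla\psi\cdot\dot\beta)dxdt .
$$
Since $\dot p$, $\dot\beta$ and $\mu_0$ are arbitrary, we get $a=-\eta\beta$ and $b=-m\nabla\psi$, and $\psi(0)$ is a constant $c$. Consequently
$$
\left\{\begin{array}{l}
\partial_t\psi+\Delta\psi=\beta\cdot\nabla\psi+S^*(m\nabla\psi)+R^*\eta,\\
\partial_t\eta-\Delta\eta=\dv(\beta\eta+m\Gamma\nabla\psi).
\end{array}\right.
$$
Theorem 3 applies to $(\psi-c,\eta)$ and gives $\nabla\psi=0$ and $\eta=0$. Thus $a=b=0$. $\blacksquare$

\smallskip\noindent
{\it Fourth Step: completion of the proof.}

Surjectivity is an open condition and $\Sigma$ is compact. Hence there is $n_0$ such that (2.9) holds on all of $\Sigma$ for $n\ge n_0$. Fix such an $n$, and let $D:=\dim V_n$. We write $m_0=\nu+\theta$ with $\theta=\Pi_nm_0$. By a translation in $V_n$, it is enough to prove (1.4) for continuous $\nu$ of mass one with $\Pi_n\nu=0$. Put
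$$
\mathcal{F}(\xi,\theta,\nu):=\xi-\Phi(\xi,\nu+\theta).
$$

At a given point of $\Sigma$, the operator $\partial_{(\xi,\theta)}\mathcal{F}$ is onto and has Fredholm index $D$, so its kernel has dimension $D$. By the implicit function theorem, the zeros of $\mathcal{F}$ near this point are parametrized by a $C^1$ map
$$
(z,\nu)\mapsto(\xi(z,\nu),\theta(z,\nu),\nu),
$$
where $z$ ranges over a ball $B\subset\R^D$. After shrinking the neighbourhood, the derivatives of this map are bounded, and $\partial_{(\xi,\theta)}\mathcal{F}$ has uniformly bounded right inverses on its image.

Suppose that $A:=\partial_z\theta(z,\nu)$ is invertible. Given $y\in X$, choose $(\xi',\theta')$ of norm at most $C\|y\|$ which $\partial_{(\xi,\theta)}\mathcal{F}$ maps to $y$. The vector $((\partial_z\xi)A^{-1}\theta',\theta')$ lies in the kernel of this operator. Subtracting it, we get
$$
(1-K)\big(\xi'-(\partial_z\xi)A^{-1}\theta'\big)=y .
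$$
Thus $1-K$ is onto, hence invertible, and
$$
1+\|(1-K)^{-1}\|\le C(1+\|A^{-1}\|)\le C|\det A|^{-1}. \eqno{(2.11)}
$$
The area formula for the $C^1$ map $\theta(\cdot,\nu):B\to V_n$ shows that its critical values form a null set, and that
$$
\int_{V_n}\ \sum_{z\in B,\ \theta(z,\nu)=\theta}|\det\partial_z\theta(z,\nu)|^{-1}d\theta\le|B| .
$$
Finitely many of these neighbourhoods cover $\Sigma$. Together with (2.8) and (2.11), this proves (1.4).

Let $\mathcal{N}_L$ be the set of $m_0\in\DD$ for which $\mathcal{E}_L(m_0)$ contains an unstable equilibrium. It is closed, by Lemma 3 and because the invertible operators form an open set. By (1.4), $\mathcal{N}_L\cap\KK$ meets every translate of $V_{n_0}$ in a Lebesgue null set. Conditioning shows that it is null for every admissible law. Borel laws on $\DD$ are tight, so $\mathcal{N}_L$ is null. Therefore the regular set $\DD\setminus\bigcup_{L\in\mathbb{N}}\mathcal{N}_L$ is a $G_\delta$ set of probability one. It is dense, because the law (1.3) can be supported in an arbitrarily small ball around any $m_*\in\DD$. $\blacksquare$

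\section{Proof of Theorem 2}

\noindent
{\it First Step: a gradient bound.}

Estimates of the following kind are classical \cite[Chapter V]{LSU}. We give a proof in the regularity class used here.

\smallskip\noindent
{\bf Lemma 5.}
{\it Let $0\le t_0<T$, and let $u\in C([t_0,T];C^1(\Omega))$ satisfy $-\partial_tu-\Delta u=h$ with $h$ continuous. If $|h|\le C_0(1+|\nabla u|^2)$ and $\|u(T)\|_{C^1}\le C_0$, then $|u|+|\nabla u|\le C(C_0,T,d)$.}

\smallskip\noindent
{\bf Proof.}
Reverse time, so that the datum is given at $t=0$. For $t>0$, $u$ is locally in $W^{2,1}_q$ for all $q<\infty$, and $(\partial_t-\Delta)e^{\pm C_0u}\le C_0^2e^{\pm C_0u}$. Hence
$$
e^{\pm C_0u(t)}\le e^{C_0^2(t-t')}P_{t-t'}e^{\pm C_0u(t')},\qquad0\le t'<t, \eqno{(3.1)}
$$
which bounds $|u|$.

Suppose that there are solutions $u_j$ with $L_j:=\max|\nabla u_j|=|\nabla u_j(x_j,t_j)|\to\infty$. Duhamel's formula gives $L_j\le C_0+C\sqrt{t_j}(1+L_j^2)$. So, along a subsequence, $L_j^2t_j\to\tau\in(0,\infty]$. Put
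$$
w_j(x,t):=u_j(x_j+L_j^{-1}x,\ t_j+L_j^{-2}t).
$$
The functions $w_j$, $\nabla w_j$ and $(\partial_t-\Delta)w_j$ are uniformly bounded. By interior $W^{2,1}_q$ estimates, a subsequence converges together with its gradients, locally uniformly on $\R^d\times(-\tau,0]$. The limit $w$ is bounded and satisfies $|\nabla w(0,0)|=1$.

If $\tau<\infty$, we may assume that the initial values of $w_j$ tend locally uniformly to a constant $c$, since their gradients are at most $C_0/L_j$. Then (3.1) gives $e^{\pm C_0w}\le e^{\pm C_0c}$, so $w\equiv c$, a contradiction.

If $\tau=\infty$, then $e^{\pm C_0w(t)}\le\widetilde k_{t-t'}*e^{\pm C_0w(t')}$ for all $t'<t\le0$, where $\widetilde k$ is the heat kernel of $\R^d$. For fixed $(x,t)$ we have $\|\widetilde k_{t-t'}(x-\cdot)-\widetilde k_{-t'}\|_{L^1}\to0$ as $t'\to-\infty$. Therefore
$$
\sup e^{\pm C_0w}\le\liminf_{t'\to-\infty}\int_{\R^d}e^{\pm C_0w(y,t')}\widetilde k_{-t'}(y)dy .
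$$
Under the probability measures $\widetilde k_{-t'}dy$, the functions $w(\cdot,t')$ thus converge in probability both to $\sup w$ and to $\inf w$. Again $w$ is constant, a contradiction. $\blacksquare$

\smallskip
For $0\le\sigma\le1$, let $\Phi^\sigma$ be the map (2.4) for the data $(\sigma H,\sigma G)$. We claim that, for compact $\KK\subset\MM$,
$$
\sup\{\|\xi\|_X;\ \xi=\Phi^\sigma(\xi,m_0),\ m_0\in\KK,\ 0\le\sigma\le1\}<\infty. \eqno{(3.2)}
$$
The terminal values are bounded in $C^1(\Omega)$, since $\PP$ is compact. Under (B2), Lemma 5 bounds $\nabla u$, and then $\beta$ is bounded. Under (B1), $\beta$ is bounded from the start. If $H$ depends on $r$, then (2.3) confines $r$ to a compact subset of $(0,\infty)$. So $|H|\le C(1+|\nabla u|)$ along the solution, and Lemma 5 applies again. This proves (3.2).

\smallskip\noindent
{\it Second Step: finiteness and local branches.}

Let $m_0$ be regular. By (3.2) and Lemma 3, the fixed points of $\Phi(\cdot,m_0)$ form a compact set. They are isolated by the inverse function theorem, so there are finitely many, say $\xi_1,\dots,\xi_k$.

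Apply the implicit function theorem with a parameter in the metric space $\MM$. It gives disjoint balls around the $\xi_j$ such that, for $m_0'$ near $m_0$, each ball contains exactly one fixed point of $\Phi(\cdot,m_0')$. This point is stable and depends continuously on $m_0'$, and the dependence is $C^1$ if $\MM=\DD$.

There are no other fixed points for $m_0'$ near $m_0$. Otherwise (3.2) and Lemma 3 would give, in the limit $m_0'\to m_0$, a fixed point of $\Phi(\cdot,m_0)$ outside the open balls. Hence the regular set is open and $k$ is locally constant. The regular set is dense by Theorem 1, since $\DD$ is dense in $\PP$.

\smallskip\noindent
{\it Third Step: oddness.}

The maps $\Phi^\sigma(\cdot,m_0)$ form a compact homotopy with $\Phi^0=0$. By (3.2), the Leray--Schauder degree of $1-\Phi(\cdot,m_0)$ on a large ball is $1$. It is also the sum of the indices of $\xi_1,\dots,\xi_k$. Each index is $\pm1$, because $1-K$ is invertible there (see \cite[Section 8]{Dei}). Hence $k$ is odd. $\blacksquare$

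\section{The master equation and games with finitely many players}

In this section we assume

\smallskip\noindent
{\bf (C)} {\it $H=H_0(x,p)-F(x,m)$, where $H_0$ is smooth and $C_0^{-1}I\le\nabla_p^2H_0\le C_0I$. The functions $F$ and $G$ have first and second flat derivatives. These, as well as $F$ and $G$, are jointly continuous together with all their derivatives in the variables ranging over $\Omega$.}
\smallskip

Then (A) and (B2) hold, and we take $\MM=\PP$. The master equation for $U(t,x,m)$ is
$$
\begin{array}{l}
-\partial_tU-\Delta_xU+H_0(x,\nabla_xU)-F(x,m)\\[1mm]
\displaystyle\qquad=\int_\Omega\Big(\Delta_y-\nabla_pH_0(y,\nabla_xU(t,y,m))\cdot\nabla_y\Big)\delta_mU(t,x,m,y)\,m(dy).
\end{array} \eqno{(4.1)}
$$
We call a solution classical if $U$, $\delta_mU$ and all derivatives in (4.1) are jointly continuous. For long horizons, classical solutions are known under monotonicity conditions of various kinds (e.g., \cite{CDLL}, \cite{MZ}). For minimizers of potential games, regularity on an open dense set is proved in \cite{CS} and \cite{CJMS}. The next result needs neither structure.

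\smallskip\noindent
{\bf Theorem 4.}
{\it Assume (C). There is a relatively open set $\mathcal{O}\subset[0,T)\times\PP$, whose section at every time is dense in $\PP$, with the following property. Each point of $\mathcal{O}$ has a neighbourhood $\mathcal{U}$ carrying an odd number of classical solutions $U_1,\dots,U_k$ of (4.1). For every $(t_0,m_0)\in\mathcal{U}$, the game on $[t_0,T]$ starting from $m_0$ has exactly $k$ equilibria $(u_j,m_j)$, and $u_j(\cdot,t_0)=U_j(t_0,\cdot,m_0)$.}

\smallskip
In particular, if equilibria are unique for any reason, then the value function is a classical solution on $\mathcal{O}$. When $k>1$, the theorem does not select a branch. Once the branches are available, the proof follows the characteristic method of \cite{CDLL}.

\smallskip\noindent
{\bf Proof of Theorem 4.}
Let $\mathcal{O}$ be the set of $(t_0,m_0)$ such that $m_0$ is regular for the game on $[t_0,T]$. Its sections are dense by Theorem 2.

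Rescale $[t_0,T]$ to $[0,1]$, and put $\tau=T-t_0$. The kernel of $\II$ and $\nabla\JJ$ becomes $\tau\nabla k_{\tau t}$, which is continuous in $\tau>0$ with values in $L^{3/2}(0,1;L^1(\Omega))$. Hence the continuity and compactness assertions of Lemma 3 hold with $t_0$ as a further parameter, and so does (3.2). The Second Step of Section 3 shows that $\mathcal{O}$ is open. It also gives $k$ separated continuous branches over a convex neighbourhood $\mathcal{U}$. Fix one branch, and set $U(t_0,x,m_0):=u(x,t_0)$.

All spatial derivatives of $u$, and hence of $\beta$, are uniformly bounded. Indeed, a derivative of order $j\ge1$ solves a linear equation with the bounded drift $\beta$, whose source involves derivatives of $u$ of order at most $j$. Duhamel's formula bounds its gradient, and we conclude by induction, using difference quotients. By interpolation, all $x$-derivatives of $U$ are continuous.

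For $y\in\Omega$, let $\mu^y:=M(\beta,\delta_y)$ and
$$
h^y(x,t):=\int_\Omega\delta_mF(x,m(t),y')\mu^y(t,dy'),\qquad g^y:=G'\mu^y(T).
$$
By duality $h^y(x,t)=\zeta(y,t_0)$, where $\zeta$ solves the backward equation
$$
-\partial_{t'}\zeta-\Delta\zeta+\beta\cdot\nabla\zeta=0\quad\mbox{for }t_0<t'<t,\qquad\zeta(t)=\delta_mF(x,m(t),\cdot).
$$
The same holds for $g^y$. By the argument just given, all $(x,y)$-derivatives of $h^y$ and $g^y$ are bounded and jointly continuous in all variables, including $(t_0,m_0)$. Let $v^y$ be the first component of the solution of (1.2) with sources $(h^y,0,g^y)$. By (2.7), the solution operator is bounded and norm-continuous in $(t_0,m_0)$, and it does not depend on $y$. So $v^y(x,t_0)$ and all its $y$-derivatives are jointly continuous.

Now let the initial distribution move along a segment with direction $\mu_0$, a difference of two probability measures. Since $M$ is linear in its second argument, $\Phi$ is $C^1$ jointly in $\xi$ and the parameter of the segment. Hence the branch is $C^1$ along the segment, and its derivative $(v,\mu)$ solves the homogeneous linearized equations with $\mu(t_0)=\mu_0$. Here $S=0$. So $(v,\mu-M(\beta,\mu_0))$ solves (1.2) with sources $\int(h^y,0,g^y)\mu_0(dy)$. It follows that
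$$
\delta_mU(t_0,x,m_0,y)=v^y(x,t_0)-v^0(x,t_0).
$$

Finally, the restriction of $(u,m)$ to $[t_0+\varepsilon,T]$ is an equilibrium. After rescaling, its fixed point tends in $X$ to the original one as $\varepsilon\downarrow0$. So it lies on the same branch for small $\varepsilon$, and
\begin{align*}
U(t_0+\varepsilon,x,m_0)-U(t_0,x,m_0)&=u(x,t_0+\varepsilon)-u(x,t_0)\\
&\quad-\big(U(t_0+\varepsilon,x,m(t_0+\varepsilon))-U(t_0+\varepsilon,x,m_0)\big).
\end{align*}
Express the last difference through $\delta_mU$, use both equations of (1.1), divide by $\varepsilon$ and let $\varepsilon\downarrow0$. We obtain (4.1) with the right derivative in $t$. This derivative is continuous, so it is a two-sided derivative. $\blacksquare$

\medskip
We turn to the game with $N\ge2$ players. Player $i$ chooses a \emph{distributed strategy} $\beta^i\in C(\oQ)^d$, that is, a feedback of the player's own state:
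$$
dY^i_t=-\beta^i(Y^i_t,t)dt+\sqrt2\,dB^i_t,\qquad Y^i_0\sim m_0.
$$
The initial states and the Brownian motions are independent. Put $m^{N,i}_t:=\frac1{N-1}\sum_{j\ne i}\delta_{Y^j_t}$, and let $H_0^*$ be the Legendre transform of $H_0$ in $p$. The cost of player $i$ is
$$
J^i:=\mathbb{E}\Big[\int_0^T\big(H_0^*(Y^i_t,\beta^i(Y^i_t,t))+F(Y^i_t,m^{N,i}_t)\big)dt+G(Y^i_T,m^{N,i}_T)\Big].
$$
This information structure is the one used in \cite{LL} for ergodic games. Convergence rates under semi-monotonicity are given by Cirant, Jackson and Redaelli \cite{CJR}. Without uniqueness, a mean field equilibrium need not be a limit of \emph{exact} Nash equilibria; see Nutz, San Martin and Tan \cite{NST} for a stopping game. In the present setting the correspondence is generically complete. We make no claim about strategies which depend on the other players' states.

\smallskip\noindent
{\bf Theorem 5.}
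{\it Assume (C). Let $m_0$ belong to the open dense set of regular points of $\PP$, and let $\beta_1,\dots,\beta_k$ be the feedbacks of its equilibria. There are $N_0$ and $C$ such that, for $N\ge N_0$, the $N$-player game has exactly $k$ Nash equilibria in distributed strategies. They have the form $(\beta_j^N,\dots,\beta_j^N)$, and}
$$
\|\beta_j^N-\beta_j\|_\infty\le\frac CN,\qquad1\le j\le k .
$$

\noindent
{\bf Proof of Theorem 5.}

\noindent
{\it First Step: all Nash equilibria are symmetric.}

The law of $Y^i_t$ is $m^i(t)$, where $m^i:=M(\beta^i,m_0)$. For $t>0$ its density is positive almost everywhere, by Girsanov's theorem. Put
$$
f^i(x,t):=\mathbb{E}F(x,m^{N,i}_t),\qquad g^i(x):=\mathbb{E}G(x,m^{N,i}_T).
$$
These functions do not depend on $\beta^i$. By local contraction and Lemma 5, the problem
$$
-\partial_tu^i-\Delta u^i+H_0(x,\nabla u^i)=f^i,\qquad u^i(T)=g^i
$$
has a unique solution in $C([0,T];C^1(\Omega))$, bounded independently of $N$ and of the strategies. Independence and the Duhamel formulas for $u^i$ and $m^i$ give
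$$
J^i=\int_\Omega u^i(0)dm_0+\int_Q\big(H_0^*(x,\beta^i)+H_0(x,\nabla u^i)-\beta^i\cdot\nabla u^i\big)m^idxdt .
$$
Hence a profile is a Nash equilibrium if and only if $\beta^i=\nabla_pH_0(x,\nabla u^i)$ for all $i$. For such a profile, Duhamel's formula gives
$$
\sup_t\|m^i(t)-m^l(t)\|_{L^1}\le C\|\beta^i-\beta^l\|_\infty\le C\big(\|f^i-f^l\|_\infty+\|g^i-g^l\|_{C^1}\big).
$$
The expectations defining $f^i$ and $f^l$ differ only in the law of one atom, which is $m^l$ in the first and $m^i$ in the second. Moving one atom changes $F$, $G$ and $\nabla_xG$ by at most $C/N$. So the right-hand side is at most $CN^{-1}\sup_t\|m^i(t)-m^l(t)\|_{L^1}$. For large $N$ we conclude that $m^i=m^l$ and $\beta^i=\beta^l$.

Put $n:=N-1$. For independent $Y_1,\dots,Y_n$ with law $m$, set
$$
F_N(x,m):=\mathbb{E}F\Big(x,\frac1n\sum_{j=1}^n\delta_{Y_j}\Big),
$$
and define $G_N$ in the same way. Let $\Phi_N$ be the map (2.4) for the couplings $F_N$ and $G_N$. Since $\nabla_pH_0(x,\cdot)$ is injective, we have shown that, for large $N$, Nash equilibria correspond bijectively to fixed points of $\Phi_N(\cdot,m_0)$.

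\smallskip\noindent
{\it Second Step: convergence of $\Phi_N$.}

We have $\|F_N-F\|_\infty\le C/N$, a known estimate (cf.\ \cite{CST}). To see it, put $\nu_l:=\frac1n\sum_{j\le l}\delta_{Y_j}+\frac{n-l}nm$. In the Taylor expansion of $F(x,\nu_l)-F(x,\nu_{l-1})$, the first-order term has mean zero and the remainder is $O(n^{-2})$. Now sum over $l$.

Next, with $\rho:=\frac1n\sum_{j<n}\delta_{Y_j}$,
\begin{align*}
\delta_mF_N(x,m,y)&=n\,\mathbb{E}\big[F(x,\rho+\tfrac1n\delta_y)-F(x,\rho+\tfrac1n\delta_0)\big]\\
&=\mathbb{E}\int_0^1\delta_mF\big(x,\rho+\tfrac\sigma n\delta_y+\tfrac{1-\sigma}n\delta_0,y\big)d\sigma .
\end{align*}
The expected $W_1$ distance between $m$ and its empirical measure tends to zero uniformly in $m$. Hence $\delta_mF_N\to\delta_mF$ uniformly. The same arguments apply to $G$ and $\nabla_xG$. Therefore, uniformly on bounded subsets of $X$,
$$
\|\Phi_N-\Phi\|\le C/N,\qquad\|\partial_\xi\Phi_N-\partial_\xi\Phi\|\to0. \eqno{(4.2)}
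$$

\smallskip\noindent
{\it Third Step: counting the fixed points.}

Let $\xi_1,\dots,\xi_k$ be the fixed points of $\Phi(\cdot,m_0)$, and put $K_j:=\partial_\xi\Phi(\xi_j,m_0)$. By (4.2), for large $N$ the map
$$
\xi\mapsto\xi-(1-K_j)^{-1}\big(\xi-\Phi_N(\xi,m_0)\big)
$$
has Lipschitz constant at most $1/2$ on a fixed small ball around $\xi_j$, and it moves the centre by at most $C/N$. So this ball contains exactly one fixed point of $\Phi_N$, at distance at most $2C/N$ from $\xi_j$.

The fixed points of $\Phi_N$ are uniformly bounded by Lemma 5. By (4.2) and Lemma 3, any sequence of them with $N\to\infty$ has a subsequence converging to some $\xi_j$. Thus there are no others for large $N$. $\blacksquare$

\section{Examples}

Let $d=1$, $H=p^2$, $c(x):=\cos2\pi x$ and
$$
G(x,m):=-\gamma\Big(\int_\Omega c\,dm\Big)c(x),\qquad\gamma\in C([-1,1]).
$$
For the terminal value $-ac$ with $a\in\R$, the Hopf--Cole transformation gives $e^{-u(t)}=P_{T-t}e^{ac}$ and $m(t)=e^{-u(t)}P_t(e^{u(0)}m_0)$. Hence
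$$
\int_\Omega c\,m(T)dx=\Lambda_{m_0}(a):=\int_\Omega\big(\partial_a\log P_Te^{ac}\big)m_0\,dx .
$$
This expression is smooth in $a$ and linear in $m_0$. For $m_0\in\DD$ we have $|\Lambda_{m_0}|<1$, and $\Lambda_{m_0}'>0$ because $\Lambda_{m_0}'$ is an average of variances. The equilibria correspond bijectively to the roots $z\in(-1,1)$ of
$$
z=\Lambda_{m_0}(\gamma(z)). \eqno{(5.1)}
$$

\smallskip\noindent
{\bf Example 1 (smooth data).}
Since $\Lambda_1(0)=0$, we may take $\gamma=\Lambda_1^{-1}\circ\omega$ for any smooth $\omega$ with small supremum norm. For $m_0=1$, equation (5.1) becomes $z=\omega(z)$. If $\omega(z)=z$ near $0$, there is a continuum of equilibria. We can also choose $\omega$ so that there is any prescribed odd number of roots, all simple. That number then persists for all $m_0$ near $1$.

\smallskip\noindent
{\bf Example 2 (H\"older data).}
Let $\gamma$ be a small multiple of the Takagi function. It is nowhere differentiable, and H\"older continuous of every order less than one. We show that the densities with \emph{infinitely many} equilibria are dense in $\DD$, so that Theorem 2 fails.

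As $\Lambda_c(0)=\int cP_Tc\,dx>0$, we may assume $\Lambda_c(\gamma(z))>0$ for all $z$. Fix $m_0\in\DD$ and a root $z_0$ of (5.1). For the initial density $m_0+\theta c$, equation (5.1) reads
$$
\theta=\Theta(z):=\frac{z-\Lambda_{m_0}(\gamma(z))}{\Lambda_c(\gamma(z))},\qquad\Theta(z_0)=0 .
$$
Since $\Lambda_{m_0}'>0$, the implicit function theorem expresses $\gamma(z)$ near $z_0$ as a smooth function of $(z,\Theta(z))$. So $\Theta$ is nowhere differentiable near $z_0$, and hence monotone on no interval there.

It follows that every interval $I$ near $z_0$ contains disjoint compact intervals $I_1$ and $I_1'$ of positive length with $\Theta(I_1)\subset\Theta(I_1')$. Indeed, take two points with the same value and an extremum between them with a different value. Repeat this inside $I_1$ to obtain $I_2$ and $I_2'$, and so on. If $z_*\in\bigcap_jI_j$, then the value $\theta=\Theta(z_*)$ is attained in each of the disjoint intervals $I_j'$. By shrinking $I$ to $z_0$ we make $\theta$ arbitrarily small, which proves the claim.

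\end{document}
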